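\documentclass[11pt,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Qp}{\QQ_p}
\newcommand{\Zp}{\ZZ_p}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sC}{\mathsf{C}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\End}{End}

\numberwithin{equation}{subsection}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theoremx}{Theorem}
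\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{corollaryx}[theoremx]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title{A principal ideal theorem for even $K$-groups and $p$-adic Galois lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a number field and $n\geq 1$. We show that the odd part of $K_{2n}(\OO_K)$ dies in a finite abelian extension of $K$, unless $K$ is totally real and $n$ is odd, in which case the statement is false in general. If $K$ is totally imaginary, all the groups $K_{2n}$ of the ring of integers of $K^{\mathrm{ab}}$ vanish. These results follow from a lifting theorem for the cohomology of semisimple $p$-adic Galois representations, which needs no hypothesis on the size of the Galois image or on the residual representation.
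\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the principal ideal theorem, every ideal class of a number field $K$ becomes trivial, or \emph{capitulates}, in an abelian extension of $K$. Gras \cite{Gras}, Kurihara \cite{Kurihara99} and Bosca \cite{Bosca} showed that the extension can often be taken to come from an abelian extension of a subfield. In Bosca's form, if some infinite place of $k$ splits completely in $K/k$, then the class group of $K$ capitulates in $KF$ for some finite abelian $F/k$. Jaulent \cite{Jaulent} proved a version for logarithmic class groups.

The higher analogues of the class group are the finite groups $K_{2n}(\OO_K)$. Their capitulation kernels are governed by the Galois cohomology of the odd $K$-groups (see Kahn \cite{Kahn} for $K_2$). They are also closely tied to Greenberg's generalised conjecture which, under mild hypotheses, can be rephrased in terms of capitulation in the compositum of all $\Zp$-extensions \cite{LN,NV,Vauclair}. That conjecture is open, and one may ask what happens if all abelian extensions are allowed:
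\begin{itemize}
\item Does $K_{2n}(\OO_K)$ capitulate in an abelian extension of $K$, or even in one coming from a given subfield?
\end{itemize}
The theorems on class groups do not answer this. Tate twisting compares class groups with $K$-groups only modulo a fixed power $p^m$, and a class which becomes divisible by $p^m$ in a larger field need not become zero. The purpose of this paper is to answer the question, together with its analogue for general $p$-adic representations.

\subsection{Summary of results}

\begin{theoremx}\label{thmA}
Let $K/k$ be an extension of number fields and let $n\geq1$. Assume one of the following.
\begin{enumerate}
\item $k$ is not totally real.
\item $n$ is even and $K$ has no CM subfield.
\end{enumerate}
Then there is a finite abelian extension $F/k$ of odd degree such that
\[
K_{2n}(\OO_K)\longrightarrow K_{2n}(\OO_{KF})
\]
kills every element of odd order. If $k$ is totally imaginary, there is a finite abelian extension $F/k$ for which this map is zero.
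\end{theoremx}

For $k=K$ the only case left out is that of a totally real field with $n$ odd. There the conclusion fails: for instance, $K_{22}(\ZZ)\cong\ZZ/691$ survives in every abelian extension of $\QQ$ (Proposition \ref{sharp}).

\begin{corollaryx}\label{corB}
\begin{enumerate}
\item If $k$ is totally imaginary and $L$ is algebraic over $k^{\mathrm{ab}}$, then $K_{2n}(\OO_L)=0$ for all $n\geq1$.
\item If $L$ is a totally real algebraic field containing all real abelian fields, then $K_{4m}(\OO_L)$ is $2$-primary for all $m\geq1$.
\end{enumerate}
\end{corollaryx}

The second statement with $L=\QQ$ would be Vandiver's conjecture \cite{Kurihara92}, so it can be regarded as a stable form of that conjecture.

To state the general result, fix a prime $p$. Let $T$ be a finite free $\Zp$-module with a continuous action of $G_K$, unramified almost everywhere. Put $V=T[1/p]$ and $W=V/T$. We call a representation of $G_k$ \emph{totally even} if $k$ is totally real and every complex conjugation acts trivially on it. Our hypotheses are the following.
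\begin{itemize}
\item[(P)] Either $p$ is odd or $k$ is totally imaginary.
\item[(SS)] $V$ is semisimple.
\item[(NE)] No irreducible constituent of $(\Ind_K^kV)\otimes\bar{\QQ}_p$ is totally even.
\end{itemize}
The last condition is empty if $k$ has a complex place. We say that $x\in\HH^1(K,W)$ is \emph{finite away from $p$} if, at each finite place $v\nmid p$, it is the image of an unramified class in $\HH^1(K_v,V)$.

\begin{theoremx}\label{thmC}
Assume (P), (SS) and (NE), and let $x\in\HH^1(K,W)$ be finite away from $p$. Then there is a finite abelian $p$-extension $F/k$ such that the restriction of $x$ to $KF$ lies in the image of $\HH^1(KF,V)$.
\end{theoremx}

Theorem \ref{thmA} is the case $T=\Zp(n+1)$. We record two other cases.

\begin{corollaryx}\label{corD}
Let $p$ be odd.
\begin{enumerate}
\item Let $A/K$ be an abelian variety and $\xi$ an element of $p$-power order in its Tate--Shafarevich group. There is a real abelian field $F$ such that $\xi$ restricts into the maximal divisible subgroup of $\HH^1(KF,A)$.
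\item Suppose that $k$ is not totally real, and let $L/K$ be a cyclic $p$-extension unramified outside $p$. There is a finite abelian extension $F/k$ such that $LF$ lies in a $\Zp$-extension of $KF$.
\end{enumerate}
\end{corollaryx}

\begin{remark}
Over $K$ itself, the divisibility of locally trivial torsors is the subject of questions of Cassels and Bashmakov \cite{CS}, and it can fail \cite{Creutz}.
\end{remark}

To prove Theorem \ref{thmC}, we twist $T$ by characters ramified at auxiliary primes. We patch the resulting Selmer complexes, in the sense of Nekov\'a\v{r} \cite{Nekovar}, into a complex over a power series ring. The obstruction to lifting $x$ lives on the divisors in the support of the $\HH^2$ of this complex; this is the mechanism by which pseudo-nullity gives capitulation in \cite{LN}. On each such divisor we choose a point where the twisted representation is far from self-dual. We then add variables in such a way that the differential becomes a generic matrix to first order at that point. The divisor then cannot extend to the larger family. New divisors may appear, but we show that they do not obstruct $x$.

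The patching follows Taylor--Wiles \cite{TW}, in the ultrafilter form of Scholze \cite{Scholze} as adapted to Galois cohomology by Sweeting \cite{Sweeting}. The first-order terms are tame height pairings of the kind introduced by Mazur and Tate \cite{MT}. We vary them by the Chebotarev theorem in a Heisenberg extension, as in the Kummer theory of $1$-motives \cite{Ribet} and in the theory of governing fields \cite{Smith}.

We stress that this does not prove Greenberg's conjecture, since our extensions are ramified at auxiliary primes. The argument gives no bound for their degree or conductor, and it does not treat $p=2$ when $k$ has a real place.

\subsection{Notation}\label{notation}

We assume (P) throughout. In Sections \ref{secSelmer}--\ref{secProof} we take $K=k$, and we let $T$ have coefficients in the ring of integers $\OO$ of a finite extension $E/\Qp$, with uniformiser $\varpi$ and residue field $\FF$.

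Fix a finite set $S$ of places of $k$ which contains the places above $p\infty$ and those where $T$ ramifies. We take $S$ so large that the ring of $S$-integers is principal. Write $S^\circ$ for the set of finite places of $S$ not dividing $p$. For $\Sigma\supset S$, let $G_\Sigma$ be the Galois group of the maximal extension of $k$ unramified outside $\Sigma$. We write $G_v\supset I_v$ for a decomposition group at $v$ and its inertia subgroup.

If $U$ is a finite free module over $\OO$ or $\FF$ with a continuous $G_S$-action, we put
\[
r(U)=\sum_{v\mid\infty}\bigl([k_v:\mathbb{R}]\rk U-\rk U^{G_v}\bigr).
\]
Thus $r(U)\geq0$, and a non-zero $U$ has $r(U)=0$ exactly when it is totally even. Our reference for duality and Euler characteristics is \cite[Chapters VII and VIII]{NSW}.

\section{Preliminaries on Selmer complexes}\label{secSelmer}

\subsection{Selmer complexes at finite level}

Let $U$ be a finite free $\OO$-module with a continuous action of $G_S$. All the constructions of this section and of \S\ref{secPatch} apply equally to a representation $U$ over $\FF$, on reading $\FF$ for $\OO$.

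Let $\Sigma\supset S$ be finite, let $\Delta$ be a finite abelian $p$-group, and let $G_\Sigma\to\Delta$ be a homomorphism unramified at $S^\circ$. It need not be surjective. For a finitely generated $\OO[\Delta]$-module $N$, define
\[
\widetilde C_\Sigma(U\otimes N)=\operatorname{Cone}\Bigl(C(G_\Sigma,U\otimes N)\oplus\bigoplus_{v\in S^\circ}C(G_v/I_v,U^{I_v}\otimes N)\to\bigoplus_{v\in S^\circ}C(G_v,U\otimes N)\Bigr)[-1],
\]
where $C$ denotes continuous cochains. So the local condition is unramified at $S^\circ$, and there is no condition at the other places of $\Sigma$. This complex is functorial in $U$ and exact in $N$.

\begin{lemma}\label{perfect}
There are a complex $P=[P^0\to P^1\to P^2]$ of finite free $\OO[\Delta]$-modules and a map $P\to\widetilde C_\Sigma(U\otimes\OO[\Delta])$ which induces a quasi-isomorphism $P\otimes N\to\widetilde C_\Sigma(U\otimes N)$ for every $N$. The ranks of the $P^i$ are bounded in terms of $U$, $S$ and $|\Sigma|$, and
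\[
\rk P^1-\rk P^0-\rk P^2=r(U).
\]
\end{lemma}

\begin{proof}
The groups $G_\Sigma$, $G_v$ and $G_v/I_v$ have $p$-cohomological dimension at most two, and finite cohomology with finite $p$-primary coefficients. So $\widetilde C_\Sigma(U\otimes N)$ has finitely generated cohomology, which vanishes above degree three. Take $P$ to be a minimal free resolution of $\widetilde C_\Sigma(U\otimes\OO[\Delta])$. The base change map is a quasi-isomorphism for free $N$, hence for all $N$ by exactness and descending induction on the degree (compare \cite{Nekovar,Pottharst}).

It follows that $\rk P^i=\dim\widetilde\HH^i_\Sigma(U\otimes\FF)$. For $i=3$ this group is the cokernel of
\[
\HH^2(G_\Sigma,U\otimes\FF)\to\bigoplus_{v\in S^\circ}\HH^2(G_v,U\otimes\FF).
\]
It vanishes by the Poitou--Tate sequence, because $S^\circ$ omits the places above $p$. Adding a prime to $\Sigma$ raises $\dim\widetilde\HH^1_\Sigma$ by at most $\rk U$. The remaining claims follow from Tate's Euler characteristic formulae.
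\end{proof}

\section{Families of auxiliary characters}

Fix a non-principal ultrafilter $\UU$ on the positive integers. We say that a statement holds for \emph{most} $n$ if it holds on a set in $\UU$. Let $\bG$ be the ultrapower of $G_k$, regarded as an abstract group. Taking limits along $\UU$ gives a surjection $\bG\to G_k$, through which $\bG$ acts on $T$ and on $\Zp(1)$.

\subsection{Levels and their cohomology}\label{secPatch}

\begin{definition}
A \emph{level} $\bQ$ consists of an integer $d$, a finite index set $Q$, and, for most $n$:
\begin{itemize}
\item distinct primes $\fq_n\notin S$ of $k$, indexed by $\fq\in Q$, with chosen decomposition groups;
\item a homomorphism $\Psi_n\colon G_{\Sigma_n}\to(\ZZ/p^n)^d$ unramified at $S^\circ$, where $\Sigma_n=S\cup\{\fq_n:\fq\in Q\}$.
\end{itemize}
\end{definition}

Put $\Gamma=\Zp^d$, $R=\OO[[\Gamma]]$ and $R_n=\OO[\Gamma/p^n\Gamma]$. The $\Psi_n$ converge to a homomorphism $\Psi\colon\bG\to\Gamma\subset R^\times$. For $v\in S\cup Q$, let $\bG_v\subset\bG$ be the ultraproduct of the decomposition groups at $v$.

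A finite $R$-module $N$ is an $R_n$-module for large $n$. So for any finitely generated $\OO$-module $L$ with a continuous $G_S$-action we may define
\[
\sC(L\otimes N)=\prod\nolimits_{\UU}C(G_{\Sigma_n},L\otimes N),
\]
where $\prod_\UU$ is the ultraproduct. If $N$ is a complete local Noetherian $R$-algebra with finite residue field, we put $\sC(L\otimes N)=\varprojlim_m\sC(L\otimes N/\mathfrak m_N^m)$. Local complexes $\sC(v,-)$ and Selmer complexes $\widetilde\sC(U\otimes N)$ are defined in the same way. We denote their cohomology by $\sH^i$, $\sH^i(v,-)$ and $\widetilde\sH^i$.

An element of $\sC^i(L\otimes N)$ defines a function $\bG^i\to L\otimes N$, and is determined by it. Differentials and cup products are given by the usual formulae. In particular, $\sH^1$ embeds in the cohomology of the abstract group $\bG$.

\begin{lemma}\label{patched}
There is a complex $P(U)=[P^0\to P^1\to P^2]$ of finite free $R$-modules with $\rk P^1-\rk P^0-\rk P^2=r(U)$, together with quasi-isomorphisms $P(U)\otimes_RN\to\widetilde\sC(U\otimes N)$ which are functorial in $N$.
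\end{lemma}

\begin{proof}
Let $P_n$ be the complex over $R_n$ given by Lemma \ref{perfect}. Its ranks are bounded, so they are constant for most $n$. Choose bases. By compactness, the matrices of the differentials converge along $\UU$ to matrices over $R$, and these define $P(U)$. For finite $N$ we have $P(U)\otimes N=P_n\otimes N$ for most $n$, and ultraproducts are exact. The general case follows by passing to the inverse limit, as the transition maps on cochains are surjective and the cohomology groups are finite.
\end{proof}

\begin{definition}
We put $X(U)=\HH^2(P(U))=\widetilde\sH^2(U\otimes R)$. This is a finitely generated $R$-module which is functorial in $U$, and $X(U)\otimes_RN=\widetilde\sH^2(U\otimes N)$.
\end{definition}

A \emph{point} is a continuous homomorphism $\chi\colon R\to\OO_\kappa$ to the ring of integers of a local field $\kappa$, which may have characteristic $0$ or $p$. We also write $\chi$ for the character $\chi\circ\Psi$ of $\bG$, and $U_\chi$ for $U\otimes_\OO\kappa$ twisted by this character. The complexes attached to $U_\chi$ are those of $U\otimes\OO_\kappa$, tensored with $\kappa$.

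Since the $S$-integers are principal, a class in $\HH^2(G_{\Sigma_n},\mu_{p^m})$ is determined by its local invariants, and these have sum zero. The same is therefore true of $\sH^2(\kappa(1))$.

\subsection{Construction of levels}

\begin{definition}
An element of $\bG$ is \emph{neutral} if it is represented by a sequence $(g_n)$ in which $g_n$ acts trivially on $T$ and fixes all the $p^n$-th roots of all elements of $k$. The neutral elements form a subgroup. A level is \emph{large} if it has the following properties.
\begin{itemize}
\item[(L1)] For $v\mid p$ and for $v\in Q$, the set $\Psi(\bG_v)$ contains two linearly independent elements of $\Gamma$. For $v\in S^\circ$, it contains a non-trivial element.
\item[(L2)] There are neutral elements $\tau_0,\tau_1$ with $\Psi(\tau_0),\Psi(\tau_1)$ linearly independent.
\end{itemize}
\end{definition}

\begin{lemma}\label{start}
There is a large level.
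\end{lemma}

\begin{proof}
Let $n\geq2$. The rational primes $q_0,q_1$ below depend on $n$, and are chosen to be unramified in $k$ and not to lie under $S$. The field $\QQ(p^{1/p^2})$ is not abelian, so there is a prime $q_0\equiv1\bmod p^n$ modulo which $p$ is not a $p^2$-th power. Choose $q_1$ whose Frobenius on $\QQ(\mu_{p^nq_0},q_0^{1/p})$ generates an inertia group at $q_0$. Then $q_1\equiv1\bmod p^n$, and neither of $q_0,q_1$ is a $p$-th power modulo the other.

Let $\psi_i\colon G_\QQ\to\ZZ/p^n$ be a surjection factoring through $\Gal(\QQ(\mu_{q_i})/\QQ)$. Let $\psi^{\mathrm{cyc}}$ be the reduction of a fixed surjection $G_\QQ\to\Zp$. Take $\Psi_n$ to be the restriction of $(\psi^{\mathrm{cyc}},\psi_0,\psi_1)$ to $G_k$, and take the auxiliary primes to be those above $q_0q_1$. Their number is constant for most $n$.

Above $p$, $q_0$ and $q_1$, inertia maps to the first, second and third coordinate axis respectively, with image of bounded index. A Frobenius element at these places has a second, third and second coordinate respectively whose valuation is bounded in $n$. Also, no place of $S^\circ$ splits completely in the cyclotomic $\Zp$-extension. This gives (L1).

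For (L2), let $\sigma_i\in G_k$ be an inertia element above $q_i$ with $\psi_i(\sigma_i)=1$. Fix $\gamma\in G_k$ whose cyclotomic character $u$ is not $1$, and choose an integer $u_n\equiv u\bmod p^n$. Put
\[
\tau_{i,n}=\gamma\sigma_i\gamma^{-1}\sigma_i^{-u_n}.
\]
This acts trivially on $T$ and on $\mu_{p^n}$, because $\sigma_i$ does. For $a\in k^\times$, the Kummer homomorphism $G_{k(\mu_{p^n})}\to\mu_{p^n}$ of $a$ is $G_k$-equivariant, so it kills $\tau_{i,n}$. Hence $\tau_i=(\tau_{i,n})$ is neutral. Finally, $\Psi(\tau_0)=(0,1-u,0)$ and $\Psi(\tau_1)=(0,0,1-u)$.
\end{proof}

\begin{lemma}\label{adjoin}
Let $\bQ$ be a level and let $g_1,\dots,g_N$ be neutral. Suppose we are given finitely many $1$-cochains of level $\bQ$. Then there is a level $\bQ'$, with $Q'=Q\sqcup\{\fq_1,\dots,\fq_N\}$ and $\Psi'=(\Psi,\psi_1,\dots,\psi_N)$, which has the following properties.
\begin{enumerate}
\item The character $\psi_i$ vanishes on $\bG_v$ for $v\in S\cup Q$. It is unramified at $\fq_j$ for $j\neq i$, and is surjective on the inertia group at $\fq_i$.
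\item The group $\bG_{\fq_i}$ acts trivially on $T$ and on $\Zp(1)$. The map $\Psi$ and the given cochains take the same values at a Frobenius element of $\bG_{\fq_i}$ as at $g_i$.
\end{enumerate}
If $\bQ$ is large and every $\Psi(g_i)$ is non-trivial, then $\bQ'$ is large.
\end{lemma}

\begin{proof}
After clearing denominators, each given cochain is represented by locally constant functions $c_n^{(m)}$ on $G_{\Sigma_n}$, where $m$ indexes the inverse limit. Choose a finite quotient of $G_{\Sigma_n}$ through which the following factor: the map $\Psi_n$, the functions $c_n^{(m)}$ with $m\leq n$, the action on $T/p^n$, and the action on the $p^n$-th roots of the $\Sigma_n$-units. By the Chebotarev theorem, there are distinct primes $\fq_{i,n}\notin\Sigma_n$ whose Frobenius elements agree with $g_{i,n}$ in this quotient, for suitable choices of decomposition group. This gives (2).

As $g_i$ is neutral, the residue field at $\fq_{i,n}$ contains $\mu_{p^n}$, and every $\Sigma_n$-unit is a $p^n$-th power in it. The id\`ele class group of $k$ is the quotient of
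\[
\prod_{v\in\Sigma_n}k_v^\times\times\prod_{v\notin\Sigma_n}\OO_v^\times
\]
by the $\Sigma_n$-units. So a surjection from the factor at $\fq_{i,n}$ onto $\ZZ/p^n$ defines an id\`ele class character. The corresponding Galois characters satisfy (1).

For the last claim only (L1) at $\fq_i$ needs checking. There an inertia element and a Frobenius element have independent images, since $\Psi$ kills the first but not the second.
\end{proof}

Objects attached to $\bQ'$ will be marked with a prime. Thus $R'=R[[s_1,\dots,s_N]]$, and $g\in\bG$ acts on it by $\Psi(g)\prod_i(1+s_i)^{\psi_i(g)}$. We regard a point $\chi$ of $R$ as a point of $R'$ by sending each $s_i$ to $0$. It also gives a homomorphism $R'\to\kappa[[s]]=\kappa[[s_1,\dots,s_N]]$.

\subsection{Admissible points}

\begin{definition}
Let $\tau$ be neutral. A point $\chi$ is \emph{$\tau$-admissible} if:
\begin{enumerate}
\item $\chi(\tau)^2\neq1$;
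\item for each $v\mid p$ and each $v\in Q$, some $g\in\bG_v$ satisfies $\det(1-g\mid T_\chi^*(1))\neq0$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{points}
Let $\bQ$ be large. Let $\fP_1,\dots,\fP_l$ be primes of $R$ of height at most one, and let $f_j\in R\setminus\fP_j$. Then there are a neutral element $\tau$ and $\tau$-admissible points $\chi_j$ with $\chi_j(\fP_j)=0$ and $\chi_j(f_j)\neq0$.
\end{lemma}

\begin{proof}
Let $\gamma_1,\gamma_2\in\Gamma$ be independent, and let $F_1,F_2\in\OO[Z]$ have unit leading coefficients. Then no prime of height at most one contains both $F_1(\gamma_1)$ and $F_2(\gamma_2)$. Indeed, $\gamma_1,\gamma_2$ form part of a basis of an open subgroup $\Gamma_0$, and $R$ is finite over $\OO[[\Gamma_0]]$. So the quotient of $R$ by these two elements has dimension at most $\dim R-2$.

First apply this to $Z^2-1$ and the elements $\Psi(\tau_0\tau_1^m)$, which are pairwise independent as $m$ varies. For all but at most $l$ integers $m$, the element $\tau=\tau_0\tau_1^m$ has $\Psi(\tau)^2-1\notin\fP_j$ for every $j$.

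Next apply it to the polynomials $F_g(Z)=\det(1-Zg\mid T^*(1))$. By (L1), for each $j$ and each $v$ dividing $p$ or lying in $Q$, there is a $g\in\bG_v$ with $F_g(\Psi(g)^{-1})\notin\fP_j$.

Multiplying these elements and $f_j$, we obtain a non-zero element of the complete local domain $R/\fP_j$, which has positive dimension. Some prime of coheight one avoids this element. The normalisation of the quotient by that prime is the ring of integers of a local field, and this gives $\chi_j$.
\end{proof}

\section{Bounding the support}

Fix a level $\bQ$ and a neutral element $\tau$. An \emph{admissible pair} $(U,\chi)$ consists of a $\tau$-admissible point $\chi$ and one of the following:
\begin{itemize}
\item if $\kappa$ has characteristic $0$, a $G_S$-stable submodule $U\subset T$ with $U[1/p]$ absolutely irreducible;
\item if $\kappa$ has characteristic $p$, an absolutely irreducible subquotient $U$ of $T/\varpi$.
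\end{itemize}
For such a pair we put $M=U_\chi$ and $M^\dagger=M^*(1)$. The element $\tau$ acts on these by the scalars $\chi(\tau)$ and $\chi(\tau)^{-1}$. Hence $M$ and $M^\dagger$ are non-trivial, non-isomorphic, absolutely irreducible representations of $\bG$. We fix a generator of $\Zp(1)$, and use it to identify $\kappa(1)$ with $\kappa$ as a vector space.

\subsection{Selmer groups at an admissible point}

Let $\Sel(M)\subset\sH^1(M)$ be the subspace of classes unramified at $S^\circ$. The long exact sequence of the cone shows that $\widetilde\sH^1(M)=\Sel(M)$, because $U^{I_v}\otimes\kappa=M^{I_v}$. Let $\Sel^\perp(M^\dagger)\subset\sH^1(M^\dagger)$ be the subspace of classes which are unramified at $S^\circ$ and trivial at all $v\mid p$ and all $v\in Q$.

\begin{lemma}\label{dimension}
We have $\dim\Sel(M)-\dim\Sel^\perp(M^\dagger)=r(U)$.
\end{lemma}

\begin{proof}
Put $M_0=U\otimes\OO_\kappa$, and let $\pi$ be a uniformiser of $\kappa$. The proof of Lemma \ref{patched} shows that the global, local and inertial cohomology groups of $M_0$ are finitely generated over $\OO_\kappa$. Each cohomology group of $M_0/\pi^m$ therefore agrees with the reduction of that of $M_0$, up to a group of order bounded in $m$. The same holds for the dual lattice. So the two Selmer groups with coefficients modulo $\pi^m$ have lengths $m\dim\Sel(M)+O(1)$ and $m\dim\Sel^\perp(M^\dagger)+O(1)$.

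Apply the Greenberg--Wiles formula \cite[(8.7.9)]{NSW} to the $G_{\Sigma_n}$-module $M_0/\pi^m$ for most $n$, divide by $m$, and let $m\to\infty$. The difference in the lemma is then
\[
r(U)+\dim M^{\bG}-\dim (M^\dagger)^{\bG}+\sum_{v\mid p\text{ or }v\in Q}\dim(M^\dagger)^{\bG_v}.
\]
All the terms after the first vanish, since $\chi$ is $\tau$-admissible.
\end{proof}

\subsection{Triple symbols}

Choose cocycles $x_1,\dots,x_b$ and $y_1,\dots,y_a$ representing bases of $\Sel(M)$ and $\Sel^\perp(M^\dagger)$, so that $b=a+r(U)$. The cup product $x_\alpha\cup y_\beta$ is locally trivial everywhere: at each finite place of $S\cup Q$, either $y_\beta$ is trivial or both classes are unramified. We may therefore choose $z_{\alpha\beta}\in\sC^1(\kappa(1))$ with $dz_{\alpha\beta}=x_\alpha\cup y_\beta$. Explicitly,
\begin{equation}\label{heis}
z_{\alpha\beta}(gh)=z_{\alpha\beta}(g)+g\,z_{\alpha\beta}(h)-\langle x_\alpha(g),g\,y_\beta(h)\rangle .
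\end{equation}

\begin{definition}
For a neutral element $g$ with $\Psi(g)=\Psi(\tau)$, let $\Theta(g)$ be the $b\times a$ matrix with entries
\[
\Theta(g)_{\alpha\beta}=z_{\alpha\beta}(g)+\frac{\langle x_\alpha(g),y_\beta(g)\rangle}{1-\chi(\tau)} .
\]
\end{definition}

\begin{lemma}\label{span}
The matrices $\Theta(g)$ span the space of all $b\times a$ matrices over $\kappa$.
\end{lemma}

\begin{proof}
Let $\bH\subset\bG$ be the normal subgroup of elements $(h_n)$ for which $h_n$ acts trivially on $T$ and $\mu_{p^n}$ and lies in $\ker\Psi_n$. The image of $\tau$ in $\bG/\bH$ is central, and $\tau-1$ is invertible on $M$ and $M^\dagger$. So these modules have no $\bG/\bH$-cohomology, and restriction to $\bH$ is injective on $\sH^1(M)$ and $\sH^1(M^\dagger)$.

Consider the $\bG$-equivariant homomorphism
\[
\bH\to M^b\oplus(M^\dagger)^a,\qquad h\mapsto\bigl((x_\alpha(h))_\alpha,(y_\beta(h))_\beta\bigr).
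\]
We claim that its image spans the target over $\kappa$. If not, the image is killed by a non-zero $\bG$-map to $M$ or to $M^\dagger$. By Schur's lemma, a non-trivial linear combination of the $x_\alpha$, or of the $y_\beta$, then vanishes on $\bH$. This contradicts the injectivity of restriction.

Let $h,h'\in\bH$ and $c=hh'h^{-1}h'^{-1}$. Then $c$ is neutral, since Kummer extensions of $k(\mu_{p^n})$ of exponent $p^n$ are abelian. Also $x_\alpha(c)=y_\beta(c)=0$. Applying \eqref{heis} to $c\cdot\tau$ and to $hh'=c\cdot h'h$ gives
\[
\Theta(c\tau)_{\alpha\beta}-\Theta(\tau)_{\alpha\beta}=z_{\alpha\beta}(c)=\langle x_\alpha(h'),y_\beta(h)\rangle-\langle x_\alpha(h),y_\beta(h')\rangle .
\]
The right-hand side is the value of a bilinear map on $M^b\oplus(M^\dagger)^a$ whose image contains every matrix with a single non-zero entry. The lemma now follows from the claim.
\end{proof}

\subsection{A reciprocity law}

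Let $g_1,\dots,g_N$ be neutral with $\Psi(g_i)=\Psi(\tau)$. Let $\bQ'$ be obtained from Lemma \ref{adjoin}, for a list of cochains containing all the $x_\alpha$, $y_\beta$ and $z_{\alpha\beta}$.

The group $\Sel(M)$ is the same at levels $\bQ$ and $\bQ'$. Indeed, a cocycle of level $\bQ'$ restricts to a Frobenius-equivariant homomorphism on the inertia group at $\fq_i$. Frobenius acts trivially on $\Zp(1)$ and by $\chi(\tau)\neq1$ on $M$. So this homomorphism vanishes, and the cocycle has level $\bQ$.

Let $\lambda_i\colon\bG_{\fq_i}\to\Zp(1)$ be the unramified homomorphism taking Frobenius to our generator. By local class field theory, $\nu_i=\inv_{\fq_i}(\psi_i\cup\lambda_i)$ lies in $\Zp^\times$, and $\inv_{\fq_i}(\psi_j\cup\lambda_i)=0$ for $j\neq i$.

\begin{lemma}\label{reciprocity}
Let $t\in\OO_\kappa^N$. Make $\OO_\kappa[\varepsilon]/(\varepsilon^2)$ an $R'$-algebra through $\chi$ and $s_i\mapsto t_i\varepsilon$. Suppose that the class of $\sum_\alpha c_\alpha x_\alpha$ lifts to $\widetilde\sH^1(U\otimes\kappa[\varepsilon]/(\varepsilon^2))$ at level $\bQ'$. Then the row vector $(c_\alpha)$ is killed by
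\[
\Theta_t=\sum_{i=1}^Nt_i\nu_i\,\Theta(g_i).
\]
\end{lemma}

\begin{proof}
Fix $\beta$, and put $x=\sum c_\alpha x_\alpha$, $y=y_\beta$, $z=\sum c_\alpha z_{\alpha\beta}$ and $\phi=\sum t_i\psi_i$. The deformation of $M$ in question is its twist by $1+\varepsilon\phi$. So the lift is represented by a cocycle $x-\varepsilon\eta$ with $d\eta=\phi\cup x$. The cochain
\[
w=\eta\cup y+\phi\cup z
\]
is then a $2$-cocycle with values in $\kappa(1)$. We compute its local invariants.

For $v\in S\cup Q$, the character $\phi$ vanishes on $\bG_v$. Hence $\eta$ restricts to a cocycle there, and $w$ restricts to $\eta\cup y$. If $v\mid p$ or $v\in Q$, then $y$ is trivial at $v$. If $v\in S^\circ$, then $y$ is unramified, and so is $\eta$ because the lift is a Selmer class. In both cases $\inv_vw=0$. The infinite places do not contribute, by (P).

On $\bG_{\fq_i}$, the cochains $x$, $y$ and $z$ factor through the unramified quotient. Frobenius acts on $M^\dagger$ by $\chi(\tau)^{-1}$. So on this group $y=d\mu$, where $\mu=(\chi(\tau)^{-1}-1)^{-1}y(g_i)$. As $d(\eta\cup\mu)=\phi\cup x\cup\mu-\eta\cup y$, the cocycle $w$ is locally cohomologous to $\phi\cup(z+x\cup\mu)$. Here $z+x\cup\mu$ is an unramified homomorphism, and its value at Frobenius is
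\[
z(g_i)+\langle x(g_i),\chi(\tau)^{-1}\mu\rangle=\sum_\alpha c_\alpha\Theta(g_i)_{\alpha\beta}.
\]
Thus $\inv_{\fq_i}w=t_i\nu_i\sum_\alpha c_\alpha\Theta(g_i)_{\alpha\beta}$. The invariants of $w$ have sum zero, which proves the lemma.
\end{proof}

\subsection{A bound on the codimension}

\begin{proposition}\label{codim}
Suppose we are given finitely many admissible pairs. There is a level $\bQ'$, obtained as in Lemma \ref{adjoin}, such that for each given pair $(U,\chi)$ the support of
\[
X'(U)\otimes_{R'}\kappa[[s]]
\]
is empty or has codimension at least $r(U)+1$. If $\bQ$ is large, so is $\bQ'$.
\end{proposition}

\begin{proof}
By Lemma \ref{span}, we can choose $g_1,\dots,g_N$ so that the $\Theta(g_i)$ span the whole matrix space for every one of the pairs. Apply Lemma \ref{adjoin} to these elements and to the cochains of all the pairs. Largeness is preserved, since $\Psi(g_i)=\Psi(\tau)$ is non-trivial.

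Fix a pair and put $B=\kappa[[s]]$. The fibre of $P'(U)\otimes B$ at $s=0$ has $\HH^0=0$ and $\HH^1=\Sel(M)$. By Lemmas \ref{patched} and \ref{dimension}, its $\HH^2$ has dimension $b-r(U)=a$. So $P'(U)\otimes B$ is homotopy equivalent to a complex
\[
B^b\xrightarrow{\ D\ }B^a
\]
in degrees $1$ and $2$, with $D(0)=0$. The support in question is defined by the $a\times a$ minors of $D$. We may assume that $a>0$.

Let $D_1$ be the linear part of $D$. The kernel of $D_1(t)$ consists of the classes which lift to first order in the direction $t$. By Lemma \ref{reciprocity} we have $\rk D_1(t)\geq\rk\Theta_t$. This holds for all $t\in\bar\kappa^N$, since we may replace $\kappa$ by a finite extension and scale $t$.

The map $t\mapsto\Theta_t$ is a linear surjection onto the $b\times a$ matrices, and the matrices of rank less than $a$ have codimension $b-a+1=r(U)+1$. So the $a\times a$ minors of $D_1$ generate an ideal of height at least $r(U)+1$ in $\kappa[s]$. Those which are non-zero are the initial forms of the corresponding minors of $D$. A local ring has the same dimension as its associated graded ring, and the result follows.
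\end{proof}

\section{Proof of Theorem \ref{thmC}}\label{secProof}

By Shapiro's lemma we may replace $T$ by $\Ind_K^kT$ and assume that $K=k$. This preserves semisimplicity and finiteness away from $p$. We may also replace $T$ by $T\otimes\OO$, since $\Zp$ is a direct summand of $\OO$. We choose $E$ so large that all the constituents of $V$ and of $T/\varpi$ are absolutely irreducible.

\subsection{The special fibre}

\begin{proposition}\label{mu}
There is a large level for which the prime $(\varpi)$ is not in the support of $X(T)$.
\end{proposition}

\begin{proof}
Start from the level of Lemma \ref{start}. Lemma \ref{points}, applied to $(\varpi)$, gives an admissible point of characteristic $p$. Apply Proposition \ref{codim} to this point and all the Jordan--H\"older factors $U$ of $T/\varpi$. As $r(U)\geq0$, we obtain a large level at which each $X(U)$ is a torsion $R/\varpi$-module.

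At this level choose a point $\chi$ of characteristic $p$ which lies outside the supports of these modules, and which has $\chi(\operatorname{Frob}_v)\neq1$ for every $v\in S^\circ$. This is possible by (L1) and Lemma \ref{points}. Each $\chi(\operatorname{Frob}_v)$ is a non-trivial principal unit, so it is transcendental over $\FF$. By local duality and the local Euler characteristic formula, all the local complexes at $S^\circ$ are then acyclic, both for $T_\chi$ and for each $U_\chi$.

Thus $\widetilde\sH^2=\sH^2$ for these modules. We have $\sH^2(U_\chi)=X(U)\otimes\kappa=0$ for every $U$. By d\'evissage, $X(T)\otimes\kappa=\sH^2(T_\chi)=0$.
\end{proof}

\subsection{A vanishing result}

For any level, let $\partial\colon P^1\to P^2$ be the last differential of $P(T)$, and put
\[
Y=\operatorname{coker}\bigl(\partial^*\colon(P^2)^*\to(P^1)^*\bigr).
\]
A $1$-cocycle of $P(T)\otimes N$ is the same as an $R$-homomorphism $Y\to N$. The module $Y$ is free at every prime outside the support of $X(T)$. If $X(T)$ is torsion, then $\partial^*$ is injective, so $Y$ has projective dimension at most one. Its associated primes then have height at most one, by the Auslander--Buchsbaum formula.

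Suppose that $\bQ'$ is obtained from $\bQ$ as in Lemma \ref{adjoin}. Inflation from $\Sigma_n$ to $\Sigma_n'$ lifts, up to homotopy, to a map of complexes $\iota_n\colon P_n\to P_n'\otimes_{R_n'}R_n$. Let $\iota$ be the limit of these maps along $\UU$. Its transpose induces an $R'$-linear map $\iota^*\colon Y'\to Y$.

\begin{proposition}\label{torsion}
Let $\bQ$ be as in Proposition \ref{mu}. There is a level $\bQ'$ as above for which $X'(T)$ is torsion and $\iota^*$ kills the torsion submodule of $Y'$.
\end{proposition}

\begin{proof}
The associated primes $\fP_1,\dots,\fP_l$ of $Y$ have height at most one, and none of them is $(\varpi)$. By Lemma \ref{points}, there are a neutral element $\tau$ and $\tau$-admissible points $\chi_j$ of characteristic $0$ with $\chi_j(\fP_j)=0$.

By (SS), the lattice $T$ contains with finite index a direct sum of lattices $U_i$ in absolutely irreducible representations. By (NE), each has $r(U_i)\geq1$. Apply Proposition \ref{codim} to all the pairs $(U_i,\chi_j)$. Since $X'(T)[1/p]=\bigoplus_iX'(U_i)[1/p]$, the support of $X'(T)\otimes\kappa_j[[s]]$ has codimension at least two for each $j$.

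Let $\mathfrak x_j\subset R'$ be the kernel of $\chi_j$. A prime of height at most one contained in $\mathfrak x_j$ is principal, and it generates a proper principal ideal of $\kappa_j[[s]]$. So it cannot lie in the support of $X'(T)$. In particular, $X'(T)$ is torsion, and $Y'$ has no non-zero associated prime contained in $\mathfrak x_j$. In other words, the localisation $Y'_{\mathfrak x_j}$ is torsion-free.

Now let $y'\in Y'$ be torsion. For each $j$, it is killed by an element of $R'$ on which $\chi_j$ does not vanish. Hence the annihilator of $\iota^*y'$ in $R$ is contained in none of the $\fP_j$. The annihilator of a non-zero element always lies in an associated prime, so $\iota^*y'=0$.
\end{proof}

\subsection{Return to finite level}

We can now finish the proof.

\begin{proof}[Proof of Theorem \ref{thmC}]
As $x$ is finite away from $p$, it is unramified outside $S$, and at each $v\in S^\circ$ it comes from $\HH^1(G_v/I_v,T^{I_v}\otimes E/\OO)$. So for some $e$ it is the image of a class $\tilde x\in\widetilde\HH^1_S(T\otimes N_0)$, where $N_0=\varpi^{-e}\OO/\OO$ has trivial action.

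Let $\bQ$ and $\bQ'$ be as in Proposition \ref{torsion}. Represent the inflation of $\tilde x$ to $\Sigma_n$ by a cocycle in $P_n^1\otimes N_0$. For most $n$ this is a fixed element $\xi$ of the finite set $P^1\otimes N_0$. The cocycle $\xi'=\iota(\xi)$ then represents the inflation of $\tilde x$ to $\Sigma_n'$. As a homomorphism $Y'\to N_0$ we have $\xi'=\xi\circ\iota^*$, so $\xi'$ kills the torsion submodule of $Y'$.

Let $m$ be the rank of $P'^2$. For each set $J$ of $m+1$ columns of $\partial'$, let $u_J\in P'^1$ be the vector supported on $J$ whose entries are the signed $m\times m$ minors formed from those columns. By Cramer's rule, $\partial'u_J=0$. Since $X'(T)$ is torsion, these vectors span the kernel of $\partial'$ over the fraction field of $R'$. They therefore define a map from $Y'$ to a free module whose kernel is exactly the torsion submodule.

Let $\mathcal I$ be the module of locally constant functions $\Gamma'\to E/\OO$. This is the Matlis dual of $R'$, so it is injective, and it contains $N_0$ as constant functions. Hence $\xi'\colon Y'\to\mathcal I$ extends to the free module above. That is,
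\begin{equation}\label{cramer}
\xi'=\sum_Ju_J\otimes f_J\qquad\text{for some }f_J\in\mathcal I .
\end{equation}

Let $N\subset\mathcal I$ be a finite submodule containing $N_0$ and the $f_J$. Choose $n$ such that $P'\otimes N=P_n'\otimes N$, with the matrices of the differentials congruent modulo the annihilator of $N$, and such that $\xi'$ represents the inflation of $\tilde x$. The same minors, formed from the differential of $P_n'$, give vectors $u_{J,n}$. These are exact cocycles of $P_n'$, and \eqref{cramer} still holds with $u_{J,n}$ in place of $u_J$. Let $c_J\in\HH^1(k,T\otimes R_n')$ be their classes, and view each $f_J$ as a homomorphism $R_n'\to N$. Then the image of $\tilde x$ in $\HH^1(k,T\otimes N)$ is $\sum_J(f_J)_*c_J$.

Let $F$ be the fixed field of $\ker\Psi_n'$. It is a finite abelian $p$-extension of $k$, and $G_F$ acts trivially on $R_n'$ and on $N$. Evaluation at the identity of $\Gamma'$ is a map $N\to E/\OO$ extending the inclusion of $N_0$. Its composite with $f_J$ lifts to an $\OO$-linear map $\tilde f_J\colon R_n'\to E$, because $R_n'$ is free over $\OO$. The class
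\[
\sum_J(\tilde f_J)_*\operatorname{res}_F(c_J)\in\HH^1(F,V)
\]
maps to $\operatorname{res}_F(x)$, as required.
\end{proof}

\section{Applications}

\subsection{Application to even $K$-groups}

Let $i=n+1\geq2$, and suppose that $p$ is odd or that $K$ is totally imaginary. The group $K_{2n}(\OO_K)$ is finite, by the theorems of Quillen and Borel. The Quillen--Lichtenbaum conjecture, proved by Rost and Voevodsky, gives an isomorphism
\begin{equation}\label{QL}
K_{2n}(\OO_K)\otimes\Zp\cong\HH^2(\OO_K[1/p],\Zp(i))
\end{equation}
which is compatible with field extensions \cite[Theorem VI.8.2]{Weibel}.

\begin{proof}[Proof of Theorem \ref{thmA}]
By taking a compositum, it is enough to kill a single element of $p$-power order in an abelian $p$-extension, for $p$ satisfying (P). Take $T=\Zp(i)$. Under \eqref{QL}, our element is the coboundary of a class $x\in\HH^1(\OO_K[1/p],W)$. This class is finite away from $p$, since $\HH^1(G_v/I_v,V)\to\HH^1(G_v/I_v,W)$ is surjective for $v\nmid p$. Hypothesis (NE) is empty in case (1), and follows from Lemma \ref{NE} in case (2).

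By Theorem \ref{thmC}, the restriction of $x$ to some $KF$ lifts to $\HH^1(KF,\Qp(i))$. The lift is unramified outside $p$, because for $w\nmid p$ the space $\HH^1(I_w,\Qp(i))=\Qp(i-1)$ has no Frobenius invariants. So the coboundary of $x$ vanishes in $\HH^2(\OO_{KF}[1/p],\Zp(i))$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corB}]
Since $K$-theory commutes with filtered colimits, every class comes from a number field $K\subset L$. For (1), enlarge $K$ to contain $k$ and apply the last part of Theorem \ref{thmA}. For (2), apply case (2) with $k=\QQ$, and note that abelian fields of odd degree are real. In both cases $KF\subset L$.
\end{proof}

\subsection{Application to torsors and cyclic extensions}

\begin{proof}[Proof of Corollary \ref{corD}]
For (1), take $T=T_pA$ and $k=\QQ$. Then (SS) holds by \cite{Faltings}, and (NE) holds by Lemma \ref{NE}. Lift $\xi$ to a Selmer class $x\in\HH^1(K,A[p^\infty])$. It is trivial at every finite $v\nmid p$, since $A(K_v)\otimes\Qp/\Zp=0$ there. By Theorem \ref{thmC}, the restriction of $\xi$ to some $KF$ lies in the image of the divisible group $\HH^1(KF,V)$. The field $F$ has odd degree, so it is real.

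For (2), take $T=\Zp$, and let $x\colon G_K\to\Qp/\Zp$ be a character cutting out $L$. Its restriction to some $KF$ lifts to a continuous homomorphism $G_{KF}\to\Qp$. This is either trivial or cuts out a $\Zp$-extension containing $LF$.
\end{proof}

\appendix

\section{Justification of hypotheses}

\subsection{Cases in which (NE) holds}

\begin{lemma}\label{NE}
Hypothesis (NE) holds in each of the following cases.
\begin{enumerate}
\item $V=\Qp(i)$ with $i$ odd, and $K$ has no CM subfield.
\item $V=V_pA$ for an abelian variety $A/K$, and $k=\QQ$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (1), a totally even constituent has the form $\rho(i)$, where $\rho\subset\Ind_K^k\mathbf 1$ and every complex conjugation acts on $\rho$ by $-1$. The extension $L/k$ cut out by $\rho$ is then a CM field. By Frobenius reciprocity, $\rho$ has a non-zero vector fixed by $\Gal(L/K\cap L)$. So this group does not contain complex conjugation, and $K\cap L$ is a CM field, contrary to assumption.

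In case (2), we have $\Ind_K^\QQ V=V_pB$, where $B$ is the Weil restriction of $A$. By \cite{Faltings}, each irreducible constituent over $\bar\QQ_p$ is the image of an idempotent $e\in\End_\QQ(B)\otimes\bar\QQ_p$. Let $c$ be complex conjugation. For $f\in\End_\QQ(B)$, the operator $cf$ exchanges the two Hodge components of $\HH_1(B(\mathbb C),\mathbb C)$, so it has trace zero. By linearity $ce$ has trace zero, and so $c$ acts non-trivially on the image of $e$.
\end{proof}

\subsection{The totally even case}

Hypothesis (NE) cannot be dropped from Theorem \ref{thmC}.

\begin{proposition}\label{sharp}
Let $K$ be totally real, let $n$ be odd, and let $p$ be an odd prime with $\HH^0(K,\Qp/\Zp(n+1))=0$. Then $K_{2n}(\OO_K)[p^\infty]\to K_{2n}(\OO_F)$ is injective for every finite abelian extension $F/K$.
\end{proposition}

\begin{proof}
Restriction along an extension of degree prime to $p$ is injective on $p$-parts. So we may assume that $F/K$ is a $p$-extension, and hence that $F$ is totally real. Put $T=\Zp(n+1)$. Since the groups in \eqref{QL} are finite, Tate's Euler characteristic formula gives $\HH^1(\OO_F[1/p],V)=0$, and likewise for $K$. The map on $p$-parts is therefore the restriction
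\[
\HH^1(\OO_K[1/p],W)\to\HH^1(\OO_F[1/p],W).
\]
As $\Gal(F/K)$ is a $p$-group, $\HH^0(K,W)=0$ implies $\HH^0(F,W)=0$. The result follows from the inflation--restriction sequence.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bosca} S.~Bosca, \emph{Principalization of ideals in abelian extensions of number fields}, Int. J. Number Theory \textbf{5} (2009).

\bibitem{CS} M.~\c{C}iperiani and J.~Stix, \emph{Weil--Ch\^atelet divisible elements in Tate--Shafarevich groups I: The Bashmakov problem for elliptic curves over $\QQ$}, Compos. Math. \textbf{149} (2013).

\bibitem{Creutz} B.~Creutz, \emph{Locally trivial torsors that are not Weil--Ch\^atelet divisible}, Bull. Lond. Math. Soc. \textbf{45} (2013).

\bibitem{Faltings} G.~Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. \textbf{73} (1983).

\bibitem{Gras} G.~Gras, \emph{Principalisation d'id\'eaux par extensions absolument ab\'eliennes}, J. Number Theory \textbf{62} (1997).

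\bibitem{Jaulent} J.-F.~Jaulent, \emph{Principalisation ab\'elienne des groupes de classes logarithmiques}, Funct. Approx. Comment. Math. \textbf{61} (2019).

\bibitem{Kahn} B.~Kahn, \emph{Descente galoisienne et $K_2$ des corps de nombres}, $K$-Theory \textbf{7} (1993).

\bibitem{Kurihara92} M.~Kurihara, \emph{Some remarks on conjectures about cyclotomic fields and $K$-groups of $\ZZ$}, Compos. Math. \textbf{81} (1992).

\bibitem{Kurihara99} M.~Kurihara, \emph{On the ideal class groups of the maximal real subfields of number fields with all roots of unity}, J. Eur. Math. Soc. \textbf{1} (1999).

\bibitem{LN} A.~Lannuzel and T.~Nguyen Quang Do, \emph{Conjectures de Greenberg et extensions pro-$p$-libres d'un corps de nombres}, Manuscripta Math. \textbf{102} (2000).

\bibitem{MT} B.~Mazur and J.~Tate, \emph{Refined conjectures of the ``Birch and Swinnerton-Dyer type''}, Duke Math. J. \textbf{54} (1987).

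\bibitem{Nekovar} J.~Nekov\'a\v{r}, \emph{Selmer complexes}, Ast\'erisque \textbf{310} (2006).

\bibitem{NSW} J.~Neukirch, A.~Schmidt and K.~Wingberg, \emph{Cohomology of number fields}, second ed., Springer, 2008.

\bibitem{NV} T.~Nguyen Quang Do and D.~Vauclair, \emph{$K_2$ et conjecture de Greenberg dans les $\Zp$-extensions multiples}, J. Th\'eor. Nombres Bordeaux \textbf{17} (2005).

\bibitem{Pottharst} J.~Pottharst, \emph{Analytic families of finite-slope Selmer groups}, Algebra Number Theory \textbf{7} (2013).

\bibitem{Ribet} K.~Ribet, \emph{Cohomological realization of a family of $1$-motives}, J. Number Theory \textbf{25} (1987).

\bibitem{Scholze} P.~Scholze, \emph{On the $p$-adic cohomology of the Lubin--Tate tower}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{51} (2018).

\bibitem{Smith} A.~Smith, \emph{$2^\infty$-Selmer groups, $2^\infty$-class groups, and Goldfeld's conjecture}, arXiv:1702.02325.

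\bibitem{Sweeting} N.~Sweeting, \emph{Kolyvagin's conjecture and patched Euler systems in anticyclotomic Iwasawa theory}, arXiv:2012.11771.

\bibitem{TW} R.~Taylor and A.~Wiles, \emph{Ring-theoretic properties of certain Hecke algebras}, Ann. of Math. \textbf{141} (1995).

\bibitem{Vauclair} D.~Vauclair, \emph{Cup produit, noyaux de capitulation \'etales et conjecture de Greenberg g\'en\'eralis\'ee}, $K$-Theory \textbf{36} (2005).

\bibitem{Weibel} C.~Weibel, \emph{The $K$-book}, Grad. Stud. Math. \textbf{145}, Amer. Math. Soc., 2013.

\end{thebibliography}

\end{document}
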